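\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}\newcommand{\Wb}{\overline{\mathcal W}}
\newcommand{\F}{\mathcal F}\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}\newcommand{\Q}{\mathcal Q}
\newcommand{\Pc}{\mathcal P}\newcommand{\Lc}{\mathcal L}
\newcommand{\id}{\mathrm{id}}\newcommand{\msh}{\mu\mathrm{sh}}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Sing}{Sing}
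\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cofib}{cofib}

\title{AUROUX'S FUNCTORIALITY CONJECTURES FOR ARBITRARY VERY AFFINE HYPERSURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auroux conjectured that mirror symmetry for a hypersurface in $(\CC^*)^n$ and for its complement carries the restriction, acceleration and lifting functors to standard operations on coherent sheaves. Gammage and Jeffs treated a modified form of these conjectures for unimodular star-shaped triangulations. We prove the conjectures for every Newton polytope and every coherent triangulation, so that the mirror may be a stack and its components need not be Fano. The main point is that the kernel of the restriction functor can be recognized from the $\ZZ$-graded wrapped Fukaya category alone. In the star-shaped case we show that a single equivalence intertwines all four functors.
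\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and Background}

Let $H=f^{-1}(0)$ be a hypersurface in $(\CC^*)^n$ and let $U$ be its complement. A coherent triangulation $\T$ of the Newton polytope of $f$ determines a toric Calabi--Yau $Y$. Its toric boundary $Z$ has one component $i_m:Z_m\to Z$ for each vertex $m$ of $\T$. Suppose that $0$ is a vertex. Auroux \cite{Au} describes four functors involving the wrapped Fukaya category $\W(U)$:
\begin{itemize}
\item the \emph{restriction} $\rho:\W(U)\to\Wb(H)$, which records the ends of a Lagrangian along $H$ and takes values in the $\ZZ/2$-graded category of $H$;
\item the \emph{acceleration} $\alpha_0$, which takes a Lagrangian with boundary on $H$, lying where the constant term of $f$ dominates, and regards it as a Lagrangian in $U$;
\item the \emph{acceleration} $\alpha_\infty$, which instead continues such a Lagrangian past $H$ to infinity;
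\item the \emph{lifting} $j:\W(H)\to\W(U)$, which transports a Lagrangian along a ray from $f=0$ to $f=\infty$.
\end{itemize}
We call $\T$ \emph{star-shaped} if $0$ is a vertex of every maximal simplex. In that case $Y$ is the canonical bundle of $X=Z_0$, and there is a projection $\pi:Z\to X$. Let $D\subset X$ be the toric boundary, and let $J:\Coh(D)\to\Coh(Z)$ be pullback to $K_X|_D$ followed by pushforward.

\begin{conjecture}[{\cite[Conjectures 1.1--1.3 and \S6.2]{Au}}]\label{conj}
There are equivalences $\W(U)\simeq\Coh(Z)$ and $\Wb(H)\simeq\Sing(Z)$ under which:
\begin{enumerate}
\item $\rho$ is the quotient functor $q:\Coh(Z)\to\Sing(Z)$;
\item $\alpha_0$ is $i_{0*}$;
\item if $\T$ is star-shaped, $\alpha_\infty$ is $\pi^*$;
\item if $\T$ is star-shaped, $j$ is $J(K_X^{-1}|_D\otimes-)$.
\end{enumerate}
\end{conjecture}

The categories themselves are understood. An equivalence $\W(U)\simeq\Coh(Z)$ follows from work of Gammage--Shende and Zhou \cite{GS,Zh}, and Morimura--Sibilla--Zhou \cite{MSZ} obtain $\Wb(H)\simeq\Sing(Z)$ from pants decompositions. Ko\v zevnikov \cite{Ko} extends the skeleton computations to Batyrev--Borisov complete intersections.

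The closest work on the functors is that of Gammage and Jeffs \cite{GJ}. They assume that $\T$ is star-shaped and unimodular, and they leave open both the non-Fano case and the case of stacks. Their theorem also places $\alpha_0$ and $\alpha_\infty$ in two differently graded categories, each with its own mirror equivalence.

\subsection{Statement of Results}

Our first theorem gives parts (1) and (2) of Conjecture \ref{conj} with no hypothesis on $\T$. For each vertex $m$, let $\F^\circ_m$ be the category attached to the region where the monomial $z^m$ dominates, and let $\alpha^\circ_m:\F^\circ_m\to\W(U)$ be its acceleration functor (Definition \ref{def:circ}).

\begin{mainthm}\label{A}
Let $\T$ be any coherent triangulation of any $n$-dimensional lattice polytope.
\begin{enumerate}
\item Every equivalence $\Phi:\W(U)\to\Coh(Z)$ descends to an equivalence $\overline\Phi:\Wb(H)\to\Sing(Z)$ with $\overline\Phi\rho\simeq q\Phi$.
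\item There is one such $\Phi$ under which, for all vertices $m$ at once, $\F^\circ_m\simeq\Coh(Z_m)$ and $\alpha^\circ_m$ corresponds to $i_{m*}$.
\end{enumerate}
\end{mainthm}

The equivalence in (2) is that of \cite{GS}, and its compatibility with $\alpha^\circ_m$ can be read off from their proof. What is new is that it also intertwines $\rho$ with $q$.

For the remaining parts we define the functors by sectorial gluing, as in \cite{GJ}. The accelerations then have as their source the category $\W(M)$ of a sector $M\subset U$, which plays the role of the Fukaya--Seidel category of $f$. It comes with a cap functor $\cap:\W(M)\to\W(H)$.

\begin{mainthm}\label{B}
Let $\T$ be star-shaped, but not necessarily unimodular. There are equivalences $\W(H)\simeq\Coh(D)$, $\W(M)\simeq\Coh(X)$ and $\Phi:\W(U)\to\Coh(Z)$ under which, simultaneously,
\[
\alpha_0\leftrightarrow i_{0*},\qquad \alpha_\infty\leftrightarrow\pi^*,\qquad
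j\leftrightarrow J(K_X^{-1}|_D\otimes-),\qquad \rho\leftrightarrow q,
\]
and $\cap$ corresponds to restriction to $D$. The induced $\overline\Phi$ is the $2$-periodic Kn\"orrer equivalence. There is an exact triangle
\[
j\,\cap\longrightarrow\alpha_\infty\longrightarrow\alpha_0\longrightarrow j\,\cap[1].
\]
Moreover $\rho\alpha_\infty=0$, the functor $\rho j$ is reduction of the grading mod $2$, and $\rho\alpha_0$ is the reduction of $\cap[1]$.
\end{mainthm}

When $\T$ is not star-shaped there may be no projection $\pi$, and Conjecture \ref{conj} says nothing about $\alpha_\infty$. We find a substitute.

\begin{mainthm}\label{C}
Let $\T$ be arbitrary. There are a fully faithful functor $e:\Coh(Z_0)\to\W(M)$ and an equivalence $\Phi:\W(U)\to\Coh(Z)$ such that:
\begin{enumerate}
\item the equivalence $\overline\Phi$ of Theorem \ref{A} is $2$-periodic;
\item $\Phi\alpha_0e\simeq i_{0*}$;
\item $\Pi=\Phi\alpha_\infty e$ takes values in $\Perf(Z)$, and $i_0^*\Pi\simeq\id$.
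\end{enumerate}
\end{mainthm}

\begin{remark}
Two constructions of Auroux's $\alpha_0$ occur above. The functor $\alpha^\circ_0$ is microlocal and $\alpha_0$ is Floer-theoretic. They are compared in \cite[\S3.5]{GJ} in the case treated there, and we do not use that comparison. Our theorems show that $\alpha^\circ_0$ and $\alpha_0e$ differ by an autoequivalence of $\W(U)$. We do not prove that this autoequivalence can be taken to be the identity. That would involve matching window equivalences with symplectic parallel transport, which Conjecture \ref{conj} does not ask for.
\end{remark}

\subsection{Notation and Terminology}

\subsubsection{$A$-side Definitions}

Let $\Delta\subset\RR^n$ be an $n$-dimensional lattice polytope, with $n\ge1$. Let $\T$ be a triangulation of $\Delta$ with vertex set $A\subset\ZZ^n$, induced by heights $h:A\to\RR$. We take $f$ to be any Laurent polynomial with Newton polytope $\Delta$ that is \emph{nondegenerate}: its truncation to each face has $0$ as a regular value. For example, $f=\sum_{m\in A}c_m\tau^{h(m)}z^m$ is nondegenerate for small $\tau>0$.

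We give $U$ the Liouville structure of the hypersurface $\{f+w=0\}\subset(\CC^*)^{n+1}$. Unless we say otherwise, $U$ is graded by $\Omega=d\log z_1\wedge\dots\wedge d\log z_n$, and $H$ is graded by the residue of $\Omega/f$. Background classes are zero.

All categories are $\CC$-linear, $\ZZ$-graded, stable and idempotent complete, and so are their quotients and pushouts. We write $G^R$ for the right adjoint of a functor $G$, taken on ind-completions if necessary. We set
\[
\Wb(H)=\W(H)\otimes\Perf\CC[u^{\pm1}],\qquad |u|=2,
\]
and \emph{$2$-periodic} means $\CC[u^{\pm1}]$-linear. As in \cite{GS}, we suppress the passage to opposite categories in the comparison with microlocal sheaves.

\subsubsection{$B$-side Definitions}

The smooth toric Deligne--Mumford stack $Y$ has fan the cone over $\T$, with generators $(m,1)$ for $m\in A$. The divisor $Z$ is the zero locus of a monomial $W$, and $\Sing(Z)=\Coh(Z)/\Perf(Z)$. For the inclusion $i_Z:Z\to Y$, the triangle
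\begin{equation}\label{eq:eis}
i_Z^*i_{Z*}\F\longrightarrow\F\xrightarrow{\ u\ }\F[2]
\end{equation}
defines the Eisenbud operator. It makes $\Coh(Z)$ linear over $\CC[u]$, and $q$ inverts $u$ \cite{Pr}.

In the star-shaped case $Z=X\cup E$, where $E=K_X|_D$. We write $i:D\to X$ for the inclusion, $\Lc=\OO_X(D)=K_X^{-1}$, and $N=\Lc|_D$. Thus $i^!=N\otimes i^*[-1]$.

\subsection{Summary of Methods}

The functor $\rho$ depends only on $\Delta$, but its mirror depends on $\T$, and the skeleton of $U$ adapted to $\T$ does not contain a skeleton of $H$. We avoid comparing skeleta. By a theorem of Orlov, $\Perf(Z)$ is the subcategory of homologically finite objects of $\Coh(Z)$. So once the kernel of $\rho$ is identified with perfect complexes for one mirror, it is identified for every mirror and every equivalence. Every polytope has a star-shaped triangulation, but usually not a unimodular one. Stacks are therefore needed even when $Y$ is a variety.

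In the star-shaped case we use the gluing of $U$ suggested by Sylvan \cite[Remark 1.5]{Au} and carried out in \cite{GJ}. Instead of using a second gluing and a second equivalence for $\alpha_0$, we slit $U$ along a ray. The two accelerations then become the left and right adjoints of one stop removal functor. A mutation turns the gluing diagram into closed descent for $Z=X\cup E$ and identifies both adjoints. Doubled stops have been used to study spherical adjunctions in \cite{Sy,KL}.

\section{Gradings}

\subsection{Homologically finite objects}

An object $\mathcal E$ is \emph{homologically finite} if, for each object $\F$, we have $\Hom(\mathcal E,\F[k])=0$ for $k\gg0$. The next lemma is due to Orlov for schemes \cite{Or}. \v Spenko and Van den Bergh \cite{SVdB} likewise observe that symplectic monodromy preserves $\Perf(Z)$.

\begin{lemma}\label{lem:hf}
Let $S$ be the toric boundary of a smooth toric Deligne--Mumford stack. An object of $\Coh(S)$ is perfect if and only if it is homologically finite.
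\end{lemma}

\begin{proof}
If $\mathcal E$ is perfect, then $\mathcal E^\vee\otimes\F$ is bounded, and $S$ has finite cohomological dimension. If $\mathcal E$ is not perfect, its derived fiber at some closed point $x$ is unbounded below. Let $\F$ be the pushforward of the regular representation of the stabilizer of $x$. Then $\Hom(\mathcal E,\F[k])$ is dual to the cohomology of that fiber in degree $-k$, so it is nonzero for infinitely many $k>0$.
\end{proof}

\subsection{A gluing with a generator of degree two}

Suppose $\T$ is star-shaped. Let $\Q$ be the category of triples
\[
(F,G,a),\qquad F\in\IndCoh(X),\quad G\in\IndCoh(D),\quad a:G\to i^!F.
\]
Let $\Pc$ be the category of such triples equipped with an isomorphism $\fib(a)\simeq G[-2]$. Equivalently, an object of $\Pc$ consists of $F$, a map $u:G[-2]\to G$, and an isomorphism $\cofib(u)\simeq i^!F$.

The first assertion below corresponds to the Kn\"orrer equivalence of \cite[\S2]{GJ}. We give a direct proof, which also yields the last assertion.

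\begin{proposition}\label{prop:B}
There is an equivalence $\IndCoh(Z)\simeq\Pc$ with $F=\pi_*\F$ and $G=J^R\F$, under which $u$ is the Eisenbud operator. The left adjoint of the resulting functor $\IndCoh(Z)\to\Q$ sends $(c,i^!c,\id)$ to $i_{0*}c$, naturally in $c\in\Coh(X)$.
\end{proposition}

\begin{proof}
\emph{Step 1: descent.} Closed descent \cite[Ch.~8, Theorem A.1.2]{GR}, applied on a smooth atlas, gives
\[
\IndCoh(Z)=\IndCoh(X)\times_{\IndCoh(D)}\IndCoh(E)
\]
along $!$-pullbacks. Since $E$ is the relative spectrum of $\operatorname{Sym}N$, an object of $\IndCoh(E)$ is an object $G\in\IndCoh(D)$ with a map $G\to N^{-1}\otimes G$. Its $!$-restriction to $D$ is the fiber of that map.

Let $\Q'$ be the category of triples $(P,G,b)$ with $P\in\IndCoh(X)$ and $b:i^!P\to G$. Then $\IndCoh(Z)$ is the category of objects of $\Q'$ equipped with an isomorphism $\cofib(b)\simeq N^{-1}\otimes G$. Here $P=i_0^!\F$ and $G=J^R\F$.

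\emph{Step 2: mutation.} Given $(F,G,a)\in\Q$, define $P$ by the triangle
\begin{equation}\label{eq:mut}
i_*G\longrightarrow F\longrightarrow\Lc\otimes P\xrightarrow{\ \partial\ }i_*G[1],
\end{equation}
whose first map is adjoint to $a$. The map $\partial$ is adjoint to a map
\[
b:i^!P=i^*(\Lc\otimes P)[-1]\longrightarrow G.
\]
Both operations are reversible, so they give an equivalence $\Q\simeq\Q'$.

For a Cartier divisor, the unit and the twisted counit form a triangle
\[
G\longrightarrow i^!i_*G\longrightarrow N\otimes G[-1].
\]
Apply the octahedral axiom to $G\to i^!i_*G\to i^!F$. This gives a natural triangle
\[
N\otimes G[-1]\longrightarrow\cofib(a)\longrightarrow N\otimes i^!P\xrightarrow{\ N\otimes b\ }N\otimes G.
\]
Hence $\fib(a)\simeq N\otimes\cofib(b)[-2]$. An isomorphism $\fib(a)\simeq G[-2]$ is therefore the same as an isomorphism $\cofib(b)\simeq N^{-1}\otimes G$. By Step 1, $\Pc\simeq\IndCoh(Z)$.

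\emph{Step 3: identifying $F$.} For $\mathcal K\in\Coh(Z)$, let $R_{\mathcal K}$ be the right adjoint of the functor $c\mapsto\pi^*c\otimes\mathcal K$ on $\Coh(X)=\Perf(X)$. This is exact and contravariant in $\mathcal K$, and
\[
R_{\OO_Z}\F=\pi_*\F,\quad R_{\OO_E}\F=i_*G,\quad
R_{\OO_D}\F=i_*i^!P,\quad R_{\OO_X(-D)}\F=\Lc\otimes P.
\]
The map $\partial$ is the composite $\Lc\otimes P\to i_*i^!P[1]\to i_*G[1]$, so it is induced by $\OO_E\to\OO_D\to\OO_X(-D)[1]$. This is the connecting map of
\[
0\to\OO_X(-D)\to\OO_Z\to\OO_E\to0,
\]
because that sequence maps to $0\to\OO_X(-D)\to\OO_X\to\OO_D\to0$. Thus $F=\pi_*\F$, and $a$ is induced by the canonical map $\pi^*i_*\to J$.

\emph{Step 4: identifying $u$.} Flat base change gives $\pi^*i_*=i_Z^*i_{Z*}J$. So \eqref{eq:eis} supplies a second isomorphism $\fib(a)\simeq G[-2]$, for which $u$ is the Eisenbud operator. All of our constructions are linear over $\Perf(X)$, so the two isomorphisms come from maps of kernels on $D\times_XZ$. There the kernel of $J$ is $\OO_E$, so they differ by a unit on $E$. As $D$ is reduced, this unit is pulled back from $D$. Multiplying the isomorphism by it is an autoequivalence of $\Pc$ over $\Q$, and we compose with that autoequivalence.

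\emph{Step 5: the last assertion.} For the triple $(c,i^!c,\id)$, the triangle \eqref{eq:mut} is $i_*i^!c\to c\to\Lc\otimes c$, so $P=c$. Since $\fib(a)=0$, the map $b$ is an isomorphism. This object of $\Q'$ therefore corepresents $(P,G,b)\mapsto\Hom(c,P)$. On $\IndCoh(Z)$ that functor is $\Hom(c,i_0^!\F)=\Hom(i_{0*}c,\F)$.
\end{proof}

\section{Gluing Diagrams}

\subsection{Liouville structures}

Write $z=e^{\xi+i\theta}$ on $(\CC^*)^k$. Call a smooth function $\varphi(\xi)$ a \emph{potential} if its Hessian is bounded above and below by positive constants and $\nabla\varphi-(\operatorname{Hess}\varphi)\xi$ is bounded. Potentials form a convex set that is invariant under translation. It contains $|\xi|^2$ and, after smoothing at the origin, the homogeneous potentials of \cite{Zh}. The Liouville field of $\nabla\varphi\cdot d\theta$ is $v=\xi\cdot\partial_\xi+O(1)$.

A \emph{partial tailoring} of a polynomial near its tropical limit is a function $\sum c_m\chi_m(\xi)z^m$, where $\chi_m$ interpolates linearly between $1$ and the cutoff of \cite[\S1]{Zh}. That cutoff removes the $m$-th term where it is negligible. The following lemma is a variant of results in \cite{SVdB}.

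\begin{lemma}\label{lem:def}
Consider a compact smooth family of potentials, with uniform bounds, and of functions $g$. Suppose each $g$ is a nondegenerate polynomial with a fixed Newton polytope, or a translate of a partial tailoring of one. Then the hypersurfaces $g^{-1}(0)$ form a Liouville deformation whose skeleta stay in a compact set.
\end{lemma}

\begin{proof}
Let $\mu=\max_m|z^m|$, taken over the lattice points of the Newton polytope. On $g^{-1}(0)$ we have uniform estimates
\[
|dg|\le C\mu,\qquad |\partial g|^2-|\bar\partial g|^2\ge\mu^2/C,\qquad
|\xi\cdot\partial_\xi g|\le C\mu.
\]
The first is clear. For polynomials, the second follows from nondegeneracy and the compactness of the toric variety of the polytope. For tailorings it is the estimate proved in \cite[Proposition 4.2]{Ab} and \cite[\S1]{Zh}. For the third, subtract $g\log\mu=0$ to get
\[
\xi\cdot\partial_\xi g=\sum c_m\chi_mz^m\log(|z^m|/\mu)+\sum c_mz^m\,\xi\cdot\partial_\xi\chi_m.
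\]
The first sum is $O(\mu)$ because $t\log t$ is bounded on $(0,1]$. So is the second, because each cutoff is a product of functions of one linear form, each locally constant outside a bounded interval.

The Liouville field of $g^{-1}(0)$ is the symplectic projection of $v$. It differs from $v$ by a vector whose length is at most a constant times $|vg|\,|dg|/(|\partial g|^2-|\bar\partial g|^2)$, which is bounded. Hence it points out of $\{|\xi|\le R\}$ for all large $R$.
\end{proof}

As $r\to\infty$, the copies $\{f+e^{-r}w=0\}$ of $U$ converge smoothly on compact sets to $H\times\CC^*$. Fix a large ball in logarithmic coordinates and then take $r$ large. The part of $U$ over the ball is a Liouville subdomain, and it is a small deformation of a domain completing to $H\times\CC^*$. It is a punctured tubular neighborhood of a deformation retract of $H$.

On this subdomain $\Omega$ is the product of the volume form of $H$ with $dw$. For the grading $dw$ we have $\W(\CC^*)=\Perf\CC[u^{\pm1}]$ with $|u|=2$. The K\"unneth theorem \cite[Corollary 1.18]{GPS2} then gives $\W(H\times\CC^*)=\Wb(H)$.

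\begin{definition}\label{def:rho}
The functor $\rho:\W(U)\to\Wb(H)$ is Viterbo restriction \cite[\S11.1]{GPS2} to this subdomain.
\end{definition}

This construction works in families. If we deform or tailor $f+w$, its limit as $r\to\infty$ undergoes the corresponding deformation or tailoring of $f$. By Lemma \ref{lem:def}, one ball and one value of $r$ serve for the whole family. Since nondegenerate polynomials form a connected set, $\rho$ depends up to equivalence only on $\Delta$. It may be computed in a tailored model for any triangulation.

\subsection{Skeleta}

We use two known results. Write $\msh(L)^c$ for the compact microlocal sheaves on $L$, and call the left adjoint of restriction to an open subset \emph{corestriction}.

\begin{theorem}[{\cite[Theorem 1.4]{GPS3}}]\label{thm:gps}
The wrapped category of a stably polarized Weinstein sector with skeleton $L$ is equivalent to $\msh(L)^c$. The equivalence sends the cocore at a smooth point of $L$ to a corepresentative of the microstalk there.
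\end{theorem}

\begin{theorem}[\cite{Zh}, {\cite[\S\S6--7]{GS}}, using \cite{Ku}]\label{thm:gs}
Let $g$ be a Laurent polynomial near the tropical limit of a star-shaped coherent triangulation, with stacky fan $\Sigma$. Let $Q$ be the polyhedron where the constant term dominates. Choose a potential that is homogeneous of degree two about an interior point of $Q$ and whose minimum on each face of $Q$ lies in the relative interior of that face. Such \emph{adapted} potentials exist.
\begin{enumerate}
\item The tailoring of $g^{-1}(0)$ is Morse--Bott Weinstein. The gradient of the potential identifies its skeleton with the Legendrian boundary $\partial\Lambda_\Sigma$ of $\Lambda_\Sigma=\bigcup_\sigma\sigma^\perp\times\sigma$.
\item With the residue grading, its wrapped category is $\msh(\partial\Lambda_\Sigma)^c$. This is equivalent to $\Coh$ of the toric boundary of the stack defined by $\Sigma$.
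\item For a cone $\sigma\ne0$, let $L_\sigma\subset\partial\Lambda_\Sigma$ be the open subset over the star of $\sigma$. Then $\msh(L_\sigma)^c$ is equivalent to $\Coh$ of the orbit closure of $\sigma$. These equivalences, together with that of \emph{(2)}, carry corestrictions to pushforwards.
\end{enumerate}
\end{theorem}

\subsection{Sectorial Gluing}

Let $C$ be the sector given by $\CC^*$ with one stop at $w=\infty$, graded by $dw$. Then $\W(C)=\Perf\CC[u]$. The free module is a ray from $0$ to $\infty$, and the linking arc of the stop is $\fib(u:\CC[u]\to\CC[u][2])$.

Suppose that, after deformation, $U$ is a union of Weinstein sectors
\begin{equation}\label{eq:glue}
U=M\cup(H\times C)
\end{equation}
meeting along $H\times\RR$. Let $\cup:\W(H)\to\W(M)$ be the cup functor. Define $\alpha_\infty:\W(M)\to\W(U)$ by inclusion, and define $j$ by taking the product with the ray. The pushout formula \cite[Theorem 1.28]{GPS2} and the K\"unneth theorem give
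\begin{equation}\label{eq:push}
\W(U)=\W(M)\sqcup_{\W(H)}\big(\W(H)\otimes\Perf\CC[u]\big).
\end{equation}

Cutting $C$ along the ray gives a disk with three stops, the $A_2$ sector. Let $U^\flat=M\cup(H\times A_2)$ be the resulting subsector of $U$; it is $M$ with its stop doubled. Write $\iota:\W(M)\to\W(U^\flat)$ for the inclusion, and $\gamma_1,\gamma_2:\W(H)\to\W(U^\flat)$ for the cup functors of the two stops. There is a triangle $\iota\,\cup\to\gamma_1\to\gamma_2$. In $\W(U)$ its second arrow becomes $u:j\to j[2]$.

Ind-completion turns pushouts into fiber products along right adjoints. So $\Ind\W(U^\flat)$ is the category of triples
\[
(F,G,a:G\to\cup^RF),\qquad F=\iota^R(-),\quad G=\gamma_1^R(-),
\]
and $\gamma_2^R=\fib(a)$. In these terms,
\begin{equation}\label{eq:obj}
\iota c=(c,0,0),\qquad \gamma_1b=(\cup b,b,\mathrm{unit}),\qquad \gamma_2b=(0,b,0).
\end{equation}
Likewise $\Ind\W(U)$ is the category of triples with an isomorphism $\fib(a)\simeq G[-2]$. The right adjoint of $\W(U^\flat)\to\W(U)$ forgets that isomorphism.

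\begin{definition}
Let $\T$ be star-shaped. A \emph{gluing presentation} is a decomposition \eqref{eq:glue} in which $H\times\CC^*$ is the subdomain defining $\rho$, together with equivalences $\W(H)\simeq\Coh(D)$ and $\W(M)\simeq\Coh(X)$ carrying $\cup$ to $i_*$.
\end{definition}

For unimodular $\T$, such a presentation is constructed in \cite[\S3]{GJ}, with $M$ the sector of $((\CC^*)^n,f)$. Our proof of Theorem \ref{B} applies to any presentation, and so in particular to theirs.

\begin{proposition}\label{prop:exist}
Every star-shaped $\T$ admits a gluing presentation.
\end{proposition}

\begin{proof}
The Newton polytope of $f+w$ is a pyramid over $\Delta$. The join of $\T$ with the apex is star-shaped at $0$, and its fan is that of $X\times\mathbb A^1$. Let $\eta$ be the rescaled coordinate $\log|w|$. Choose the heights so that the constant term dominates on $Q\times(-\infty,2]$, with $0$ in the interior of $Q$.

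Let $\varphi$ be adapted to $Q$. Then $\varphi(\xi)+\eta^2$ has the required minima, but it need not be smooth along the $\eta$-axis. In a thin cone about that axis, replace $\varphi(\xi)$ by $\eta^2\varphi_\delta(\xi/|\eta|)$, where $\varphi_\delta$ is a convex smoothing of $\varphi$ in a small ball. This gives an adapted potential, and the cone misses the amoeba of $H$ for $|\eta|\le2$. We pass to the tailored model using Lemma \ref{lem:def}.

For $\eta\le1$ the monomial $w$ is cut off. Thus over $|\eta|\le1$ the model is the product $H\times\CC^*$, with the product Liouville form. By Theorem \ref{thm:gs}(1), its skeleton meets this region in $\mathfrak c_H\times\Gamma$. Here $\mathfrak c_H$ is the skeleton of $H$, and $\Gamma$ is the circle $\{\eta=0\}$ with one tail in the direction $\eta>0$. A neighborhood of $\mathfrak c_H\times\{\eta=0\}$ is a Liouville subdomain. It is unchanged when we increase $r$ and then deform the potential to a product, so it is the subdomain of Definition \ref{def:rho}.

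Now create a canceling saddle and source on the tail, by adding to the planar Liouville form an exact form $dy$ supported near one point of the tail. Extend this change to $U$ as $d(\kappa y)$, where $\kappa$ is a compactly supported function of the radial coordinate of $H$, equal to $1$ near $\mathfrak c_H$. That coordinate still increases along the flow, so the skeleton is unchanged. Let $\ell$ be the unstable curve of the saddle. The hypersurface $H\times\ell$ is tangent to the Liouville field and splits a thin Liouville domain around the skeleton. Completing gives \eqref{eq:glue}.

It remains to identify $\cup$. On $U^\flat$ the function $f$ has a logarithm, so $\Omega$ and the residue form $\Omega/f$ define the same grading there. Up to the length of a collar, the skeleton of $M$ is the set $L_\sigma$ for the apex ray $\sigma$. Its collar $\mathfrak c_H\times(0,1)$ is covered by the $L_{\sigma'}$ with $\sigma'\supsetneq\sigma$. By Theorem \ref{thm:gs}(3) and closed descent for $D$, corestriction from the collar is $i_*:\Coh(D)\to\Coh(X)$. The skeleton of $U^\flat$ is obtained by attaching $\mathfrak c_H$ times a tripod, so microlocal sheaves on it form the category $\Q$.

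Apply Theorem \ref{thm:gps} to $U^\flat$. By \eqref{eq:obj}, the functors $\iota$ and $\gamma_1$ are fully faithful and $\cup=\iota^R\gamma_1$. Their images are split-generated by cocores over $M$ and over the first leg of the tripod, respectively. The same statements hold in $\Q$, with $i_*$ in place of $\cup$ and corepresentatives of microstalks in place of cocores. The equivalence therefore restricts to equivalences $\W(M)\simeq\Coh(X)$ and $\W(H)\simeq\Coh(D)$ that carry $\cup$ to $i_*$.
\end{proof}

\subsection{Mirror Symmetry}

\begin{theorem}\label{thm:star}
A gluing presentation determines an equivalence $\Phi:\W(U)\to\Coh(Z)$ with $\Phi\alpha_\infty\simeq\pi^*$ and $\Phi j\simeq J$. It carries $u:j\to j[2]$ to the Eisenbud operator.
\end{theorem}

\begin{proof}
The presentation identifies $\Ind\W(U^\flat)$ with $\Q$ and $\Ind\W(U)$ with $\Pc$. The components $F$ and $G$ are the right adjoints of $\alpha_\infty$ and $j$. Apply Proposition \ref{prop:B}, take left adjoints, and pass to compact objects.
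\end{proof}

The grading cannot be changed freely in this statement.

\begin{proposition}
Let $X=\PP^2$. If $U$ is graded by $\Omega/f$, then $\W(U)$ is not equivalent to $\Coh(Z)$.
\end{proposition}

\begin{proof}
The form $\Omega/f$ is the residue form of $f+w$. By Theorem \ref{thm:gs}, this category is $\Coh(S)$, where $S$ is the toric boundary of $\PP^2\times\mathbb A^1$. By Lemma \ref{lem:hf}, an equivalence would give $\Perf(S)\simeq\Perf(Z)$. Taking $HH^0$ would then give $H^0(S,\OO)\cong H^0(Z,\OO)$. The first ring is a polynomial ring in one variable. The second is $\bigoplus_{k\ge0}H^0(D,\OO(3k))$, which has dimension two.
\end{proof}

With the volume forms displayed in \cite[\S1.3]{GJ}, the category graded by $\Omega/f$ is the one called $\W_\infty$ there. Their statement about $\alpha_0$ must therefore be read with the grading $\Omega$, as in Theorem \ref{B}.

\section{The Restriction Functor}

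\begin{lemma}\label{lem:ker}
In a gluing presentation, $\rho$ is the quotient by the thick subcategory generated by the image of $\alpha_\infty$. The equivalence of Theorem \ref{thm:star} carries this subcategory to $\Perf(Z)$. The induced equivalence $\overline\Phi$ is the $\CC[u^{\pm1}]$-linear extension of $qJ$.
\end{lemma}

\begin{proof}
Viterbo restriction to a Weinstein subdomain is the quotient by the cocores outside it \cite[Proposition 11.2]{GPS2}. Here these are the cocores of $M$ and those over the tail of $C$, and the latter lie in the image of $\alpha_\infty\cup$. They generate the same thick subcategory as the image of $\alpha_\infty$. Since $\pi$ is affine and $X$ is smooth, $\pi^*\Coh(X)$ split-generates $\Perf(Z)$.

On $\W(H\times C)$, Viterbo restriction is removal of the stop, which inverts $u$. By Theorem \ref{thm:star}, the restriction of $\Phi$ to $\W(H\times C)=\W(H)\otimes\Perf\CC[u]$ is the $\CC[u]$-linear extension of $J$. Inverting $u$ gives the last claim.
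\end{proof}

\begin{theorem}\label{thm:intrinsic}
For every nondegenerate $f$, the functor $\rho$ is the quotient of $\W(U)$ by its homologically finite objects.
\end{theorem}

\begin{proof}
After multiplying $f$ by a monomial, we may assume $0\in A$. Making $h(0)$ very negative, with the other heights generic, gives a star-shaped coherent triangulation $\T'$ of $\Delta$. Since $\rho$ depends only on $\Delta$, we may compute it in the presentation that Proposition \ref{prop:exist} provides for $\T'$. By Lemma \ref{lem:ker}, it is equivalent to the quotient of $\Coh(Z')$ by $\Perf(Z')$, where $Z'$ is the mirror for $\T'$. Lemma \ref{lem:hf} finishes the proof.
\end{proof}

We return to an arbitrary $\T$ and write the equation of $U$ as $1+w^{-1}f=0$. The origin is now the apex of the pyramid, so the cone over $\T$ is star-shaped whatever $\T$ may be. Its stacky fan $\Sigma$ is that of $Y$, and the residue form is $\pm\Omega$. By Lemma \ref{lem:def} and Theorem \ref{thm:gs}, $\W(U)=\msh(\partial\Lambda_\Sigma)^c$.

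Let $L_m$ be the open part of this skeleton over the star of the ray $(m,1)$. It is the part attached to the region where $z^m$ dominates. It is a copy of the conic Lagrangian $\Lambda_{\Sigma_m}\subset T^*T^n$, where $\Sigma_m$ is the fan of $Z_m$.

\begin{definition}\label{def:circ}
We set $\F^\circ_m=\msh(L_m)^c$, and we let $\alpha^\circ_m:\F^\circ_m\to\W(U)$ be corestriction.
\end{definition}

By \cite{GS,GPS3}, $\F^\circ_m$ is the partially wrapped category of $T^*T^n$ stopped at $\partial\Lambda_{\Sigma_m}$. This is the usual model for the category of admissible Lagrangians in that region. The functor $\alpha^\circ_m$ sends the cocore at a point of $L_m$ to the cocore of $U$ at the same point.

\begin{proof}[Proof of Theorem \ref{A}]
Any equivalence preserves homological finiteness. By Theorem \ref{thm:intrinsic} and Lemma \ref{lem:hf}, $\Phi$ carries the kernel of $\rho$ onto $\Perf(Z)$. It therefore induces an equivalence of the quotients, which proves (1).

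For (2), take the equivalence of Theorem \ref{thm:gs}(2) for $1+w^{-1}f$. The orbit closure of the ray $(m,1)$ is $Z_m$. So Theorem \ref{thm:gs}(3) identifies $\alpha^\circ_m$ with $i_{m*}$ for every $m$.
\end{proof}

\section{The Acceleration and Lifting Functors}

\subsection{The star-shaped case}

Fix a gluing presentation. Removing the second stop of $U^\flat$ gives the quotient by the image of $\gamma_2$ \cite[Theorem 1.20]{GPS2},
\[
\sigma:\W(U^\flat)\longrightarrow\W(M),\qquad (F,G,a)\longmapsto F.
\]
Its left adjoint is $\iota$, and its right adjoint is $\sigma^Rc=(c,\cup^Rc,\id)$. The latter is compact for compact $c$, because $\cup^R=i^!$ preserves coherence.

\begin{definition}
The functor $\alpha_0$ is $\sigma^R$ followed by the inclusion $\W(U^\flat)\to\W(U)$. The cap functor is $\cap=\cup^R[1]$.
\end{definition}

The next lemma shows that this is the geometric functor of \cite{GJ}. Their stop is swappable in the sense of \cite{Sy}: one copy of it can be carried around the boundary to the other side of a second copy. They define $\alpha_0$ as the inclusion of $M$ obtained after such a swap. Moving the first stop instead of the second changes this functor only by the monodromy of $\W(M)$.

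\begin{lemma}
Suppose the stop of $M$ is swappable. Carry the second stop of $U^\flat$ to the other side of the first, and let $\iota':\W(M)\to\W(U^\flat)$ be the inclusion given by the resulting decomposition $M\cup(H\times A_2)$. Then $\iota'\simeq\sigma^R$.
\end{lemma}

\begin{proof}
The isotopy becomes trivial when we forget the second stop, so $\sigma\iota'\simeq\id$. In the original decomposition $\Hom(\gamma_1b,\iota c)=0$, by \eqref{eq:obj}. In the new one the stops have exchanged roles, so $\Hom(\gamma_2b,\iota'c)=0$. A section of the quotient $\sigma$ whose image is right orthogonal to its kernel is its right adjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $\Phi$ from Theorem \ref{thm:star}, so that $\Phi\alpha_\infty\simeq\pi^*$ and $\Phi j\simeq J$. Since $\sigma^Rc=(c,i^!c,\id)$, the last assertion of Proposition \ref{prop:B} gives $\Phi\alpha_0\simeq i_{0*}$. Lemma \ref{lem:ker} gives the statements about $\rho$, $\overline\Phi$, $\rho\alpha_\infty$ and $\rho j$.

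By \eqref{eq:obj}, there is a natural triangle
\[
\iota c\longrightarrow\sigma^Rc\longrightarrow\gamma_2\cup^Rc
\]
in $\W(U^\flat)$. In $\W(U)$ its last term becomes $j\cup^Rc[2]=j\cap c[1]$. This is the required triangle, and applying $\rho$ to it computes $\rho\alpha_0$.

So far $\cap$ corresponds to $i^![1]=N\otimes i^*$. Compose the equivalence $\W(H)\simeq\Coh(D)$ with $N^{-1}\otimes-$. Then $\cap$ corresponds to $i^*$, and $j$ corresponds to $J(N\otimes-)$, where $N=K_X^{-1}|_D$.
\end{proof}

\subsection{Crossing walls}

Now let $\T$ be arbitrary. Choose $h$ generic in its chamber and lower $h(0)$ until we reach a star-shaped triangulation $\T'$. Write $Y'$, $Z'$, $X'$ and $i'_0$ for the corresponding objects. The sector $M$ and the functors $\alpha_0$, $\alpha_\infty$, $j$ are those of a gluing presentation for $\T'$.

The next proposition is an application of the window method \cite{Se,HL,BFK}.

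\begin{proposition}\label{prop:win}
There are a $\CC[u]$-linear equivalence $\Psi:\Coh(Z')\to\Coh(Z)$ and a fully faithful functor $e:\Coh(Z_0)\to\Coh(X')$ with $\Psi i'_{0*}e\simeq i_{0*}$.
\end{proposition}

\begin{proof}
The stacks along the path are GIT quotients of $\CC^A$ by the kernel of $(\CC^*)^A\to(\CC^*)^{n+1}$. In each of them $W=\prod x_m$, and the distinguished divisor is $\{x_0=0\}$. It suffices to treat one wall. Let $Y_-$ and $Y_+$ be the quotients before and after it, with distinguished divisors $X_-$ and $X_+$.

The wall is given by a primitive relation $\sum_m\ell_m(m,1)=0$. We have $\ell_0\ne0$ because only $h(0)$ varies, and we normalize so that $\ell_0>0$. Let $\lambda$ be the cocharacter with weights $\ell_m$, and let $\mathfrak Y$ be the semistable stack on the wall. After the crossing $\sum\ell_mh(m)<0$. Hence
\[
Y_+=\mathfrak Y\setminus\{x_m=0\text{ whenever }\ell_m<0\},\qquad
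Y_-=\mathfrak Y\setminus\{x_m=0\text{ whenever }\ell_m>0\}.
\]
Put $\nu=\sum_{\ell_m>0}\ell_m=-\sum_{\ell_m<0}\ell_m$.

For an interval $I$ of integers, the \emph{window} of $I$ consists of the complexes whose derived restriction to the fixed locus of $\lambda$ has weights in $I$. The window theorem \cite{HL,BFK} says that it restricts by an equivalence to the complement of an unstable stratum when $|I|$ is the absolute weight of the determinant of the normal bundle of that stratum. For both $Y_\pm\subset\mathfrak Y$ this number is $\nu$. In $\mathfrak X=\{x_0=0\}\subset\mathfrak Y$ it is $\nu-\ell_0$ for $X_-$ and $\nu$ for $X_+$.

Choose $I$ with $|I|=\nu-\ell_0$. Its window $\mathcal H\subset\Coh(\mathfrak X)$ is equivalent to $\Coh(X_-)$ and embeds fully faithfully in $\Coh(X_+)$. Push an object $c\in\mathcal H$ forward to $\mathfrak Y$. Its derived restriction to $\mathfrak X$ is an extension of $c$ and $c(-\mathfrak X)[1]$. Its weights therefore lie in the union of $I$ and a translate of $I$ by $\ell_0$, which is contained in an interval $I'$ with $|I'|=\nu$. The window of $I'$ gives an equivalence $\Coh(Y_+)\simeq\Coh(Y_-)$, and it intertwines the two pushforwards from $\mathcal H$.

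All these functors are $\CC[W]$-linear, and $\CC[W]$ acts on $\mathcal H$ through $\CC[W]/(W)$. The category $\Coh(Z_\pm)$, with its $\CC[u]$-linear structure, is the category of $\CC[W]/(W)$-modules in $\Coh(Y_\pm)$ \cite{Pr}. Passing to these modules proves the proposition for one wall, and we compose over all walls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\Phi'$ be the equivalence of Theorem \ref{B} for $\T'$, and put $\Phi=\Psi\Phi'$. Use $\W(M)\simeq\Coh(X')$ to regard $e$ as a functor to $\W(M)$. Both $\overline{\Phi'}$ and the equivalence that $\Psi$ induces on singularity categories are $2$-periodic, which proves (1). Next, $\Phi\alpha_0e\simeq\Psi i'_{0*}e\simeq i_{0*}$, which proves (2).

The functor $\Pi=\Psi\pi'^*e$ takes values in $\Perf(Z)$ by Lemma \ref{lem:hf}. Since $\pi'i'_0=\id$, we have natural isomorphisms
\[
\Hom(i_0^*\Pi c,c')=\Hom(\Pi c,i_{0*}c')=\Hom(\pi'^*ec,i'_{0*}ec')=\Hom(c,c').
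\]
Thus $i_0^*\Pi\simeq\id$.
\end{proof}

\subsection{An Example}

Let $A=\{(0,0),(1,0),(0,1),(-1,3),(0,-1)\}$. Let $\T$ consist of the four triangles of the fan of the Hirzebruch surface $\mathbb F_3$, together with the triangle with vertices $(1,0)$, $(0,1)$, $(-1,3)$. Then $H$ is a curve of genus two with three punctures, $Y$ is a smooth variety, and the compact components of $Z$ are $Z_0=\mathbb F_3$ and $Z_{(0,1)}=\PP^2$.

The polytope has normalized area five and only three boundary lattice points, so none of its star-shaped triangulations is unimodular. There is also no retraction $Z\to\mathbb F_3$. Indeed, $\PP^2$ meets $\mathbb F_3$ in a section of the ruling, whereas every map $\PP^2\to\PP^1$ is constant.

Theorem \ref{A} gives one equivalence that identifies $\rho$ with $q$ and all five acceleration functors with pushforwards. Lowering $h(0)$ crosses a single wall, given by
\[
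(0,0)+(1,0)+(-1,3)=3\,(0,1).
\]
So $\nu=3$, $\ell_0=1$, and $X'$ is the weighted projective stack $\PP(1,1,3)$. The functor $e$ embeds $\Coh(\mathbb F_3)$, whose Grothendieck group has rank four, in $\Coh(\PP(1,1,3))$, whose Grothendieck group has rank five. By Theorem \ref{C}, the mirror of $\alpha_\infty$ extends sheaves on $\mathbb F_3$ functorially to perfect complexes on $Z$, although no map of spaces induces this extension.

\end{document}
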